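\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title[A short proof of energy density growth]{A short proof of the growth of the energy density for the Schr\"odinger map and the binormal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica and Vega proved that when a polygonal line with two corners evolves by the binormal flow, the Fourier transform of the derivative of its tangent vector grows logarithmically as $t\to0$ near two frequencies of size $1/t$, and stays bounded away from them. We give a short proof of this theorem. It needs no cut-off functions, no iterated expansion of the frame equations, and no estimate on the pointwise convergence of the tangent vector at the initial time. It identifies the growing term up to a bounded error, and it applies to any finite number of corners located at integers, with arbitrary angles.
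\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Banica and Vega \cite{BV3} on the growth of high Fourier modes for two geometric equations. The first one is the binormal flow
\begin{equation}\label{bf}
\chi_t=\chi_x\times\chi_{xx},\qquad |\chi_x|=1,
\end{equation}
which has served since Da Rios \cite{DaR} as a model for the motion of a vortex filament $\chi(t,\cdot)$ in $\mathbb R^3$. The second one is the Schr\"odinger map equation $T_t=T\times T_{xx}$, satisfied by the tangent vector $T=\chi_x$. In this model $T_x$ measures how fast the vorticity changes direction, which is the quantity appearing in the regularity criterion of \cite{CFM}. We refer to \cite{BV4} and \cite{DMV} for recent surveys.

Both equations are linked to the cubic Schr\"odinger equation by Hasimoto's transformation \cite{Ha}. From a smooth solution of
\begin{equation}\label{NLS}
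iu_t+u_{xx}+\frac12(|u|^2-a(t))u=0,\qquad a(t)\in\mathbb R,
\end{equation}
it produces a solution $\chi$ of \eqref{bf} and an orthonormal frame $(T,\Re N,\Im N)$ such that
\begin{equation}\label{frame}
T_x=\Re(\overline u\,N),\qquad N_x=-u\,T,\qquad \chi_t=\Im(\overline u\,N).
\end{equation}
Equation \eqref{NLS} is globally well-posed in all the subcritical Sobolev spaces (\cite{HGKV}). Curves with corners lie outside this theory, at the critical regularity. The basic example is given by the self-similar solutions studied in \cite{GRV}, for which one corner of $\chi(0)$ corresponds to one Dirac mass in $u(0)$.

\smallskip

Let us recall what is meant by the evolution of a polygonal line. Let $\chi_0$ be an arclength parametrized polygonal line with corners at the points of a finite set $J\subset\mathbb Z$, of angles $\theta_j\in(0,\pi)$. One associates to it complex numbers $\alpha_j$, whose arguments encode the torsion angles, with
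$$|\alpha_j|^2=-\frac2\pi\log\Big(\sin\frac{\theta_j}2\Big)\ \mbox{ for } j\in J,\qquad \alpha_j=0\ \mbox{ for } j\notin J.$$
Set $M=\sum_j|\alpha_j|^2$. By the existence theorems of \cite{BV1}, in the form stated in the introduction of \cite{BV2}, equation \eqref{NLS} with $a(t)=M/t$ has a unique solution of the form
\begin{equation}\label{ansatz}
u=\sum_{j\in\mathbb Z}u_j,\qquad u_j=A_j(t)\frac{e^{i\frac{(x-j)^2}{4t}}}{\sqrt t},\qquad A_j(t)=e^{-i(|\alpha_j|^2-M)\log\sqrt t}\,(\alpha_j+R_j(t)),
\end{equation}
such that for $0<\gamma<1$
$$\sup_{0<t<1}\Big(t^{-\gamma}\|R_j(t)\|_{l^{2,3}}+t\,\|\partial_tR_j(t)\|_{l^{2,3}}\Big)<\infty,\qquad \|R_j\|_{l^{2,3}}^2=\sum_j(1+|j|)^6|R_j|^2.$$
Moreover, Hasimoto's transformation yields from $u$ a smooth solution $\chi(t)$ of \eqref{bf} that tends to $\chi_0$ as $t\to0$. This solution is the evolution of $\chi_0$.

Apart from this description of the solution we shall not use any earlier result. Taking $\gamma=\frac12$ and applying the Cauchy--Schwarz inequality we get, for $0<t<1$,
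\begin{equation}\label{R}
\sum_j(1+|j|)|R_j(t)|\leq C\sqrt t,\qquad \sum_j(1+|j|)|A_j(t)|\leq C.
\end{equation}
Then \eqref{frame} and an integration in time give
\begin{equation}\label{basic}
|T_x|=|\chi_t|=|u|\leq \frac C{\sqrt t},\qquad |\chi(t,x)-\chi_0(x)|\leq C\sqrt t.
\end{equation}

These solutions have infinite energy $\int|T_x|^2dx$. In \cite{BV2} the role of an energy density is played by $|\widehat{T_x}|^2d\xi$, where
\begin{equation}\label{FT}
\widehat{T_x}(t,\xi)=\lim_{X\to\infty}\int_{-X}^Xe^{2\pi ix\xi}\,T_x(t,x)\,dx.
\end{equation}
It is shown there that the limit of $\int_k^{k+1}|\widehat{T_x}|^2d\xi$ as $k\to\infty$ does not depend on $t>0$. The critical norm $\|\widehat{T_x}(t)\|_\infty$ behaves differently. Its growth was observed numerically for regular polygons in \cite{DHV}, and was proved for two corners in \cite{BV3}. The following statement is the main theorem of \cite{BV3}, together with the sharper estimate \eqref{sharp}, from which we shall deduce the growth.

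\begin{theorem}\label{th}
Let $\chi_0$ have exactly two corners, at $x=\pm1$, both of angle $\theta\in(0,\pi)$. Denote by $T^{-\infty},T^0,T^{+\infty}$ the directions of its three successive sides, and by $T$ the tangent vector of its evolution. Then the vector
$$V=i\,\overline{\alpha_{-1}}\,\alpha_1\,(T^{-\infty}-2T^0+T^{+\infty})$$
is not zero, and there is $C$, depending only on $\theta$, such that for $0<t<\frac1{8\pi}$ and $|\delta|\leq1$
\begin{equation}\label{sharp}
\Big|\widehat{T_x}\Big(t,\frac1{2\pi t}+\delta\Big)-\frac V2\,|\log t|\Big|\leq C(1+|\delta\log t|).
\end{equation}

In particular there are $t_\theta,\tilde t_\theta\in(0,1)$, $n_\theta\in\mathbb N$ and $C_\theta>0$ with the following properties. If $n\geq n_\theta$, $t\in(\frac{\tilde t_\theta}{n^2\log^2n},\frac{t_\theta}{n^2})$ and $|\xi-\frac1{2\pi t}|\leq\frac1n$, then
\begin{equation}\label{growth}
|\widehat{T_x}(t,\xi)-V\log n|\leq\frac12|V|\log n,
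\end{equation}
and the same holds for $|\xi+\frac1{2\pi t}|\leq\frac1n$ with $\overline V$ in place of $V$. For all $t\in(0,\frac{t_\theta}{n_\theta^2})$,
\begin{equation}\label{logt}
\sup_\xi|\widehat{T_x}(t,\xi)|\geq C_\theta|\log t|.
\end{equation}

Finally, $|\widehat{T_x}(t,\xi)|\leq C$ whenever $0<t<1$, $|\xi-\frac1{2\pi t}|\geq\frac3{8\pi t}$ and $|\xi+\frac1{2\pi t}|\geq\frac3{8\pi t}$.
\end{theorem}

Let us compare this with the wording in the March 2021 preprint of \cite{BV3}. The proof there takes $\alpha_{-1}=\alpha_1>0$, in which case our $V$ is the vector $i(-\frac2\pi)\log(\sin\frac\theta2)(T^{-\infty}-2T^0+T^{+\infty})$ of that paper. We have also corrected two misprints. The lower bound \eqref{logt} is printed there with $\log t$, which is negative. Also, the same vector is printed for both signs of $\xi$, whereas the conjugation is forced by $\widehat{T_x}(t,-\xi)=\overline{\widehat{T_x}(t,\xi)}$.

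The proof in \cite{BV3}, which is also the one sketched in \cite{BV4}, is the only one we know of. It cuts out neighbourhoods of size $1/n$ of the stationary points and integrates by parts three times in succession, which produces terms of degree up to four in the amplitudes $A_j$. The remaining resonant term is computed by means of a pointwise rate of convergence of $T(t,x)$ as $t\to0$, imported from \cite[Lemma 4.1]{BV1}, where it comes from a separate analysis of oscillatory integrals in time. The two resulting errors are then balanced by relating $t$ to $n$.

We keep from \cite{BV2} and \cite{BV3} the underlying idea: an integration by parts based on \eqref{frame} turns $\widehat{T_x}$ into a double sum, in which conjugate terms are paired and the growth comes from a resonance between two corners. The proof, given in \S\ref{sectth}, is shorter for three reasons.

First, we integrate by parts with the multiplier $y/(y^2+t)$ instead of a truncation of $1/y$. This regularization is a standard device for oscillatory integrals. Here it gives an identity on the whole line, with a bounded error and no auxiliary parameter. Second, we pair the conjugate terms before estimating any of them. Each amplitude is then a difference of two translates of one function, hence integrable, and the crude bound $|T_x|\leq C/\sqrt t$ suffices for all the non-resonant terms. No cubic or quartic expansion is needed. Third, the resonant term involves $T=\chi_x$ only through its integral against a function that varies at scales not smaller than $\sqrt t$. Therefore the elementary bound $|\chi(t)-\chi_0|\leq C\sqrt t$ replaces the pointwise convergence of $T$.

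In \S\ref{sectN} we read off from the same lemmas the corresponding result for several corners.

\smallskip

From now on $0<t<1$ is fixed and is often omitted from the notation. The constants $C$, and those implicit in $O(\cdot)$, depend only on $J$ and on the constants in \eqref{R}, and never on $t$ or $\xi$.\footnote{In Theorem \ref{th} they thus depend only on $\theta$. Indeed, the gauge and Galilean symmetries of \eqref{NLS} act on \eqref{ansatz} by $A_j\mapsto e^{i(\mu+\nu j)}A_j$ with $\mu,\nu\in\mathbb R$, so the moduli $|R_j|$ and $|A_j|$ do not depend on the arguments of $\alpha_{\pm1}$.}

\section{Proof of Theorem \ref{th}}\label{sectth}

The three lemmas below hold for any finite set of corners $J$. Let
$$K(y)=\frac y{y^2+t}.$$
Direct computation and the scaling $y\mapsto \sqrt t\,y$ give
\begin{equation}\label{K}
1-yK(y)=\frac t{y^2+t},\qquad |K'(y)|\leq\frac1{y^2+t},\qquad \sqrt t\,\|K'\|_{L^1}+t\,\|K''\|_{L^1}\leq C.
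\end{equation}
For $\xi\in\mathbb R$ and $j,r\in\mathbb Z$ we set $\eta=4\pi t\xi$ and
$$g_{jr}(x)=K(x-j-\eta)-K(x-r+\eta),\qquad I_{jr}=\int_{\mathbb R}e^{i\frac{x(\eta+j-r)}{2t}}\,g_{jr}(x)\,T(t,x)\,dx.$$
The inequality $\|f(\cdot+h)-f\|_{L^1}\leq|h|\,\|f'\|_{L^1}$, applied to $K$ and to $K'$, shows that
\begin{equation}\label{g}
\sqrt t\,\|g_{jr}\|_{L^1}+t\,\|g_{jr}'\|_{L^1}\leq C\,|2\eta+j-r|.
\end{equation}

\subsection{A general reduction to pairs of corners}

We begin with a formula valid at all frequencies.

\begin{lemma}\label{formula}
For every $\xi\in\mathbb R$ the limit \eqref{FT} exists, and
\begin{equation}\label{double}
\widehat{T_x}(t,\xi)=i\sum_{j,r\in\mathbb Z}\overline{A_j}A_r\,e^{i\frac{r^2-j^2}{4t}}\,I_{jr}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $E=e^{2\pi ix\xi}=e^{i\frac{x\eta}{2t}}$, $y_j=x-j-\eta$ and $z_j=x-j+\eta$, and let
$$\rho(y)=\tfrac12(1-yK(y))-itK'(y).$$
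By \eqref{K} we have $\|\rho\|_{L^1}\leq C\sqrt t$. Since $(E\overline{u_j})_x=-\frac{iy_j}{2t}E\overline{u_j}$, $(Eu_j)_x=\frac{iz_j}{2t}Eu_j$ and $N_x=-uT$, the product rule gives
\begin{align*}
\tfrac12E\,\overline{u_j}N&=\big(itK(y_j)E\,\overline{u_j}N\big)_x+\rho(y_j)E\,\overline{u_j}N+itK(y_j)E\,\overline{u_j}\,u\,T,\\
\tfrac12E\,u_j\overline N&=\big(-itK(z_j)E\,u_j\overline N\big)_x+\overline{\rho(z_j)}E\,u_j\overline N-itK(z_j)E\,u_j\overline u\,T.
\end{align*}
We add these identities, integrate over $[-X,X]$ and sum over $j$. Sums and integrals commute, because $\sum_j|A_j|<\infty$ and $K$, $\rho$, $u$ are bounded. By \eqref{frame} the left-hand sides give $\int_{-X}^XE\,T_x\,dx$.

On the right-hand sides, the exact derivatives give boundary terms which are $O(1)$, since $|K|\leq\frac1{2\sqrt t}$. They tend to zero as $X\to\infty$, by dominated convergence in $j$. The terms containing $\rho$ have total $L^1(\mathbb R)$ norm at most $C\|\rho\|_{L^1}\sum_j|A_j|/\sqrt t\leq C$. In the last terms we expand $u=\sum_ru_r$, and we exchange the names of $j$ and $r$ in the second line. Their sum becomes
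$$it\sum_{j,r}E\,\overline{u_j}u_r\,\big(K(y_j)-K(z_r)\big)\,T=i\sum_{j,r}\overline{A_j}A_r\,e^{i\frac{r^2-j^2}{4t}}\,e^{i\frac{x(\eta+j-r)}{2t}}\,g_{jr}\,T.$$
By \eqref{g} and \eqref{R} this series converges absolutely in $L^1(\mathbb R)$, so we can let $X\to\infty$.
\end{proof}

The proof also bounds the truncated integrals in \eqref{FT} by $C(1+|\eta|)/\sqrt t$, uniformly in $X$. Hence \eqref{FT} agrees with the Fourier transform in the sense of tempered distributions.

Next, a single estimate removes all the terms of \eqref{double} except those coming from two distinct corners with $r-j$ close to $\eta$.

\begin{lemma}\label{reduction}
If $m\in\mathbb Z$ and $|\eta-m|\leq\frac12$, then
\begin{equation}\label{pairs}
\widehat{T_x}(t,\xi)=i\sum_{\substack{j,r\in J,\ j\neq r\\ r-j=m}}\overline{A_j}A_r\,e^{i\frac{r^2-j^2}{4t}}\,I_{jr}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $j,r\in\mathbb Z$ and $d=\eta+j-r$, so that $|2\eta+j-r|\leq2|d|+|r-j|$. Clearly $|I_{jr}|\leq\|g_{jr}\|_{L^1}$. If $d\neq0$, an integration by parts and \eqref{basic} also give
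$$|I_{jr}|\leq\frac{2t}{|d|}\,\|(g_{jr}T)_x\|_{L^1}\leq\frac C{|d|}\Big(t\,\|g_{jr}'\|_{L^1}+\sqrt t\,\|g_{jr}\|_{L^1}\Big).$$
Inserting \eqref{g} in both bounds we obtain
\begin{equation}\label{I}
|I_{jr}|\leq C\,\frac{2|d|+|r-j|}{\max\{\sqrt t,|d|\}}\leq C\Big(1+\frac{|r-j|}{\max\{\sqrt t,|d|\}}\Big).
\end{equation}
If $r-j\neq m$ then $|d|\geq\frac12$. For these pairs, and for those with $j=r$, \eqref{I} gives $|I_{jr}|\leq C(1+|j|)(1+|r|)$, so by \eqref{R} they contribute $O(1)$ to \eqref{double}. For the pairs with an index outside $J$, \eqref{I} gives the same bound with an extra factor $1/\sqrt t$. They contribute $O(1)$ as well, because $|A_k|=|R_k|$ for $k\notin J$, and therefore $\sum_{k\notin J}(1+|k|)|A_k|\leq C\sqrt t$.
\end{proof}

\subsection{The contribution of a resonant pair}

Let $T_0=\chi_0'$. This is a step function, and we denote by $D_k=T_0(k^+)-T_0(k^-)\neq0$ its jump at $k\in J$.

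\begin{lemma}\label{resonant}
Let $j,r\in J$ be distinct, and let $\xi=\frac{r-j}{4\pi t}+\delta$ with $|\delta|\leq1$. Then
$$I_{jr}=\frac{|\log t|}2\,\big(e^{2\pi ir\delta}D_r-e^{2\pi ij\delta}D_j\big)+O(1).$$
\end{lemma}

\begin{proof}
Here $I_{jr}=\int e^{2\pi i\delta x}g_{jr}T\,dx$ and $g_{jr}(x)=K(x-r-4\pi t\delta)-K(x-j+4\pi t\delta)$. We first replace $T$ by $T_0$. As $T-T_0=(\chi-\chi_0)_x$, an integration by parts together with \eqref{basic}, \eqref{K} and \eqref{g} gives
$$\Big|\int_{\mathbb R}e^{2\pi i\delta x}g_{jr}\,(T-T_0)\,dx\Big|\leq\|\chi(t)-\chi_0\|_{L^\infty}\big(2\pi\|g_{jr}\|_{L^1}+2\|K'\|_{L^1}\big)\leq C.$$

What is left is an explicit integral. Let
$$L(x)=\frac12\log\frac{(x-r)^2+t}{(x-j)^2+t},\qquad L'(x)=K(x-r)-K(x-j),$$
and let $b=1+\max_{k\in J}|k|$. By \eqref{K} we have $\|g_{jr}-L'\|_{L^1}\leq8\pi t\|K'\|_{L^1}\leq C$, and $|L'(x)|\leq C/x^2$ for $|x|\geq b$. Thus, up to $O(1)$, the integral $I_{jr}$ is equal to
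$$\int_{-b}^be^{2\pi i\delta x}L'\,T_0\,dx=\Big[e^{2\pi i\delta x}L\,T_0\Big]_{-b}^b-2\pi i\delta\int_{-b}^be^{2\pi i\delta x}L\,T_0\,dx-\sum_{k\in J}e^{2\pi ik\delta}L(k)D_k.$$
Now $|L(x)|\leq\big|\log|\frac{x-r}{x-j}|\big|$. This majorant is independent of $t$, locally integrable, and finite for $x\neq j,r$. So everything on the right-hand side is $O(1)$ except the terms $k=j$ and $k=r$, for which
$$L(j)=-L(r)=\frac12\log\frac{(r-j)^2+t}t=\frac{|\log t|}2+O(1).$$
The lemma follows.
\end{proof}

\subsection{The logarithmic growth}

We now take $J=\{-1,1\}$ and $|\alpha_{-1}|=|\alpha_1|$. We have $D_1-D_{-1}=T^{-\infty}-2T^0+T^{+\infty}$. This vector is not zero, because the unit vector $T^0$ cannot be the midpoint of two unit vectors different from it. Hence $V\neq0$.

Let $t<\frac1{8\pi}$ and $\xi=\frac1{2\pi t}+\delta$ with $|\delta|\leq1$. Then $|\eta-2|\leq\frac12$, and the sum in \eqref{pairs} has the single term $(j,r)=(-1,1)$, for which $r^2-j^2=0$. The logarithmic phases of $A_{-1}$ and $A_1$ in \eqref{ansatz} are equal, so $\overline{A_{-1}}A_1=\overline{\alpha_{-1}}\alpha_1+O(\sqrt t)$ by \eqref{R}. Since $\sqrt t\,|\log t|$ is bounded, Lemma \ref{resonant} yields
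$$\widehat{T_x}(t,\xi)=i\,\overline{\alpha_{-1}}\alpha_1\,\frac{|\log t|}2\,\big(e^{2\pi i\delta}D_1-e^{-2\pi i\delta}D_{-1}\big)+O(1).$$
As $|e^{\pm2\pi i\delta}-1|\leq2\pi|\delta|$, this proves \eqref{sharp}.

Choose $t_\theta=\tilde t_\theta=\frac12$; any other values in $(0,1)$ would do. For $n\geq4$ and $t\in(\frac{\tilde t_\theta}{n^2\log^2n},\frac{t_\theta}{n^2})$ we have $t<\frac1{8\pi}$ and
$$0\leq\frac{|\log t|}2-\log n\leq\log\log n+1.$$
If moreover $|\delta|\leq\frac1n$, then $|\delta\log t|$ is bounded and \eqref{sharp} gives
$$|\widehat{T_x}(t,\xi)-V\log n|\leq|V|\log\log n+C.$$
This implies \eqref{growth} for $n\geq n_\theta$, with $n_\theta$ large enough. The statement near $-\frac1{2\pi t}$ follows by conjugation, since $T_x$ is real. Taking $\delta=0$ in \eqref{sharp} and increasing $n_\theta$ if necessary, we get \eqref{logt} with $C_\theta=|V|/4$.

These choices can be made in terms of $\theta$ alone. Indeed $T^{\pm\infty}\cdot T^0=-\cos\theta$, so taking the scalar product with $T^0$ shows that $|V|\geq2|\alpha_1|^2(1+\cos\theta)$, and this lower bound can be used in place of $|V|$ when choosing $n_\theta$ and $C_\theta$.

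\subsection{Bounds at the other frequencies}

The conditions $|\xi\pm\frac1{2\pi t}|\geq\frac3{8\pi t}$ mean that $|\eta\pm2|\geq\frac32$. An integer $m$ closest to $\eta$ is then different from $\pm2$, so the sum in \eqref{pairs} is empty and $|\widehat{T_x}(t,\xi)|\leq C$. This ends the proof of Theorem \ref{th}.\qed

\section{Several corners}\label{sectN}

In \cite[\S3]{BV3} the growth is extended to an even number of equally spaced corners with the same angle, the asymptotic estimate being stated at times such that $\frac1t\in8\pi\mathbb Z$. The lemmas above need none of these restrictions. For $m\in\mathbb Z\setminus\{0\}$ define
$$W_m(t,\delta)=i\sum_{\substack{j,r\in J\\ r-j=m}}\overline{\alpha_j}\alpha_r\,e^{i(|\alpha_j|^2-|\alpha_r|^2)\log\sqrt t}\,e^{i\frac{r^2-j^2}{4t}}\,\big(e^{2\pi ir\delta}D_r-e^{2\pi ij\delta}D_j\big).$$
When the $\alpha_j$, $j\in J$, are all equal and $\frac1t\in8\pi\mathbb Z$, the time-dependent phases disappear, and $W_{2m}(t,0)$ is the vector called $V_m$ in \cite{BV3}.

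\begin{theorem}\label{thN}
Let $\chi_0$ be a polygonal line whose corners form a finite set $J\subset\mathbb Z$, and let $T$ be the tangent vector of its evolution. For $m\in\mathbb Z\setminus\{0\}$, $0<t<\frac1{8\pi}$ and $|\delta|\leq1$,
\begin{equation}\label{sharpN}
\Big|\widehat{T_x}\Big(t,\frac m{4\pi t}+\delta\Big)-\frac{|\log t|}2\,W_m(t,\delta)\Big|\leq C.
\end{equation}

If there are at least two corners, then there is $c>0$ such that $\sup_\xi|\widehat{T_x}(t,\xi)|\geq c\,|\log t|$ for all sufficiently small $t>0$.

Finally, $|\widehat{T_x}(t,\xi)|\leq C$ if $0<t<1$ and $|4\pi t\xi-(r-j)|>\frac12$ for all distinct $j,r\in J$.
\end{theorem}

\begin{proof}
By \eqref{ansatz} and \eqref{R} we have $\overline{A_j}A_r=\overline{\alpha_j}\alpha_r\,e^{i(|\alpha_j|^2-|\alpha_r|^2)\log\sqrt t}+O(\sqrt t)$, so \eqref{sharpN} follows by inserting Lemma \ref{resonant} in \eqref{pairs}. The last assertion is the case where the sum in \eqref{pairs} is empty.

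For the lower bound let $p=\min J$, $q=\max J$ and $m=q-p$. Then $W_m$ has a single term, and
$$|W_m(t,\delta)|=|\alpha_p\alpha_q|\,|e^{2\pi im\delta}D_q-D_p|.$$
At $\delta=0$ and $\delta=\frac1{2m}$ the last factor is $|D_q-D_p|$ and $|D_q+D_p|$ respectively. One of these two numbers is at least $|D_q|>0$, and we conclude by \eqref{sharpN}.
\end{proof}

\end{document}
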